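\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{A FOURTH MOMENT THEOREM FOR LIKELIHOOD RATIOS AND THE OPTIMALITY OF THE ANGULAR BISPECTRUM}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The angular bispectrum is generally regarded as the optimal statistic for detecting a quadratic departure from Gaussianity in a spherical random field. We determine when this is true in the sense of Le Cam. We consider arbitrary linear, possibly noisy, observations of a quadratically perturbed Gaussian field. Under one condition on the size of the perturbation, we prove that the model is locally asymptotically normal, with the weighted bispectrum as central sequence, if and only if the trispectrum and the change in the power spectrum are negligible. For the local model of cosmology, with a spectrum decaying as $l^{-\alpha}$, we obtain the detection boundary and find a transition at scale invariance. The usual bispectrum test and estimator are optimal for $1<\alpha\leq 2$. They are not optimal for $\alpha>2$, where the Fisher bound cannot be attained uniformly. An estimator based on the feasible bispectrum is efficient in both regimes, without knowledge of the spectrum. The proofs combine contraction estimates with a change of variables that removes unobserved modes from the likelihood.

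\begin{itemize}
\item \textbf{AMS Classification:} Primary 62M15, 60G60; Secondary 62M40, 62F05, 62F12, 60H07

\item \textbf{Key words and Phrases:} Spherical Random Fields, Angular Bispectrum, Trispectrum, Local Asymptotic Normality, Fourth Moment Theorem, Primordial Non-Gaussianity.
\end{itemize}
\end{abstract}

\begin{center}
\textbf{1. INTRODUCTION}
\end{center}

Consider a centred isotropic random field on the unit sphere, expanded in real orthonormal spherical harmonics as
\[
T=\sum_{l\geq 1}T_l,\qquad T_l=\sum_{m=-l}^{l}a_{lm}Y_{lm}.
\]
If $T$ is Gaussian, the $a_{lm}$ are independent, and their variances $C_l>0$ are estimated by $\widehat C_l=(2l+1)^{-1}\sum_m a_{lm}^2$. In terms of Wigner's $3j$ symbols, put
\[
\gamma_{l_1l_2l_3}^2:=\frac{(2l_1+1)(2l_2+1)(2l_3+1)}{4\pi}
\begin{pmatrix} l_1&l_2&l_3\\ 0&0&0\end{pmatrix}^2 .
\]
For the triples with $\gamma_{l_1l_2l_3}>0$, the normalized bispectrum is
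\[
I_{l_1l_2l_3}:=\frac{1}{\gamma_{l_1l_2l_3}\sqrt{C_{l_1}C_{l_2}C_{l_3}}}\int_{S^2}T_{l_1}T_{l_2}T_{l_3}\,,
\]
and its feasible version $\widehat I_{l_1l_2l_3}$ has $\widehat C_l$ in place of $C_l$. Marinucci (2006, 2008) studied the moments of these statistics under Gaussianity and proved central limit theorems for them; see also Marinucci and Peccati (2011).

The interest in these statistics comes from the Cosmic Microwave Background. Models of inflation predict a field which is Gaussian up to a small quadratic term. The standard example is the \emph{local model} (Komatsu and Spergel (2001)), which in the Sachs--Wolfe approximation reads
\begin{equation}
T=\Phi+f\,\wick{\Phi^2}\,. \label{local}
\end{equation}
Here $\Phi$ is Gaussian with spectrum $C_l$, $l\geq1$, and the colons denote Wick ordering. The data are the $a_{lm}$ with $1\leq l\leq L$. Inference on $f$ is based on
\begin{equation}
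Z:=\frac16\sum_{l_1,l_2,l_3\leq L}\omega_{l_1l_2l_3}I_{l_1l_2l_3},\qquad
F:=\frac16\sum_{l_1,l_2,l_3\leq L}\omega_{l_1l_2l_3}^2, \label{ZF}
\end{equation}
with the weights
\[
\omega_{l_1l_2l_3}:=2\gamma_{l_1l_2l_3}\frac{C_{l_1}C_{l_2}+C_{l_1}C_{l_3}+C_{l_2}C_{l_3}}{\sqrt{C_{l_1}C_{l_2}C_{l_3}}}\,.
\]
The ratio $Z/F$ is the estimator of Komatsu, Spergel and Wandelt (2005). Its extension to masked and noisy maps (Creminelli et al.\ (2006)) underlies the constraints of the Planck Collaboration (2020b). We write $\widehat Z$ and $\widehat F$ for (\ref{ZF}) with every $C_l$ replaced by $\widehat C_l$.

The bispectrum is commonly described as optimal. The basis for this description is that $Z$ is the score at $f=0$, so that $Z/F$ attains the Cram\'er--Rao bound at that point (Babich (2005)). A derivative at one point, however, does not control the likelihood at the amplitudes $f\asymp F^{-1/2}$ where detection takes place, and the issue has been debated. Kogo and Komatsu (2006) found that the signal in the trispectrum grows faster with $L$ than that in the bispectrum; see also Kamionkowski, Smith and Heavens (2011). For a scale invariant spectrum, Creminelli, Senatore and Zaldarriaga (2007) argued by a formal expansion that the bispectrum is optimal for small $f$, with corrections suppressed only by logarithms, and they proposed a normalization which depends on the data. Smith, Kamionkowski and Wandelt (2011) observed in simulations that $Z/F$ is far from Gaussian for larger $f$. To our knowledge, no optimality theorem over a neighbourhood of $f=0$ has been proved. The difficulty is that the likelihood is not explicit, because the observed multipoles depend nonlinearly on the unobserved ones.

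In this paper we expand the likelihood ratio for general quadratic models, with no assumption of isotropy (Theorem 3.1), and deduce a criterion for optimality (Theorem 3.2). Under a condition on the size of the perturbation, the criterion reads as follows: \emph{the bispectrum is optimal if and only if, at the amplitude where its signal-to-noise ratio is one, those of the power spectrum and of the trispectrum tend to zero.} Thus moments up to order four govern the whole statistical experiment, much as they govern convergence in law in the theorem of Nualart and Peccati (2005).

We then treat (\ref{local}) with $C_l\sim cl^{-\alpha}$, for every $\alpha>1$ (Theorems 4.1 and 4.2). At the detection boundary the log-likelihood ratio is
\[
f\widehat Z-\tfrac12 f^2\widehat F+o_P(1).
\]
For $\alpha\leq2$ we have $\widehat F/F\to1$, and the accepted optimality claim is a theorem. For $\alpha>2$ the limit of $\widehat F/F$ is random, and the claim is false: the test based on $Z$ loses power, $Z/F$ has unbounded local risk, and the minimax risk exceeds $1/F$. In both regimes $\widehat Z/\widehat F$ is efficient.

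Our change of variables is the finite-dimensional case of the formula of Ramer (1974). The idea of treating unobserved variables through conditional expectations of divergences is familiar from Gobet (2001). The additional step here is to move the unobserved variables along with the observed ones, in such a way that they drop out of the Jacobian formula.

The plan of the paper is as follows. Section 2 introduces quadratic models and the contraction estimates. Section 3 contains the general results, and Section 4 deals with the local model.

\begin{center}
\textbf{2. QUADRATIC MODELS AND CONTRACTIONS}
\end{center}

We write $\|\cdot\|$ for the Hilbert--Schmidt norm of a matrix or tensor, $\|\cdot\|_{\op}$ for the operator norm, and $\|\cdot\|_4$ for the Schatten norm of order four. Also, $\mathbf H_k(x)$ is the Hermite tensor of order $k$, and $H_S(x):=\langle Sx,x\rangle-\tr S$.

Let $g$ be a standard Gaussian vector (an isonormal process) on a real separable Hilbert space. Let $\cO$ be a subspace with orthonormal basis $e_1,\dots,e_n$, and let $\xi$ be the projection of $g$ on $\cO$. We call the directions in $\cO$ \emph{observed} and those in $\cO^\perp$ \emph{hidden}. Given symmetric Hilbert--Schmidt operators $A_1,\dots,A_n$, a \emph{quadratic model} is the random vector
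\[
X=\xi+u,\qquad u=\sum_i \wick{\langle A_ig,g\rangle}\,e_i .
\]
Its law is $P$, and $P_0$ is the law of $\xi$. Any finite set of linear measurements of a quadratically perturbed Gaussian field, with independent Gaussian noise, takes this form after whitening; the noise variables are included in $g$. Transfer functions, beams, masks and polarization are therefore allowed.

Put $A(\theta):=\sum_i\theta_iA_i$ for $\theta\in\cO$. The third and fourth cumulants of $\langle b,g\rangle+\wick{\langle Ag,g\rangle}$ are $6\langle Ab,b\rangle+8\tr A^3$ and $48(|Ab|^2+\tr A^4)$. We shall use four objects.

a) The change in the \emph{power spectrum} is $\Sigma:=\operatorname{Cov}X-\mathrm{Id}=\operatorname{Cov}u=(2\tr A_iA_j)_{ij}$.

b) The \emph{bispectrum} to first order is the symmetric tensor $\beta$ with $\beta(\theta,\theta,\theta)=6\langle A(\theta)\theta,\theta\rangle$. The third cumulant of $X$ is $\beta+8(\tr A_iA_jA_k)_{ijk}$. The bispectrum statistic and its null variance are
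\[
Z(x):=\tfrac16\langle\beta,\mathbf H_3(x)\rangle,\qquad F:=\E Z(\xi)^2=\tfrac16\|\beta\|^2 .
\]

c) The \emph{trispectrum} is the fourth cumulant tensor $\kappa_4$ of $X$, so that
\begin{equation}
\kappa_4(\theta,\theta,\theta,\theta)=48\left\{|A(\theta)\theta|^2+\tr A(\theta)^4\right\}. \label{k4}
\end{equation}

d) The operator $\Lambda:=\sum_iA_i^2$ measures the influence of each direction of $g$ on the data. We have $2\tr\Lambda=\tr\Sigma=\E|u|^2$.

We recall some facts from Gaussian analysis (Janson (1997)). For Hilbert space valued polynomials in $g$ of bounded degree, all $L^p$ norms with $1\leq p<\infty$ are equivalent, with constants which do not depend on the dimension. We use this together with H\"older's inequality without further mention. If real polynomials of bounded degree have diverging $L^2$ norms, their absolute values diverge in probability (Carbery and Wright (2001)). The Poincar\'e inequality reads
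\begin{equation}
\E|Y|^2\leq|\E Y|^2+\E|\nabla Y|^2. \label{poinc}
\end{equation}
The divergence $\delta(w):=\langle g,w\rangle-\tr Dw$ of a polynomial vector field satisfies
\[
\E\{Y\delta(w)\}=\E\langle\nabla Y,w\rangle,\qquad \E\delta(w)^2=\E|w|^2+\E\tr(Dw)^2 .
\]
Here and below $\tr(Dw)^k$ is the trace of the $k$-th power. If $w$ is a homogeneous polynomial field, then $\delta(\wick{w})=\wick{\langle g,w\rangle}$.

A tensor $t$ with three indexes can be flattened into a matrix in three ways, by choosing one index for the rows. Let $\tn{t}$ be the largest $\|\cdot\|_4$ norm of these matrices. This is a norm, it is invariant under permutations of the indexes, and it does not increase when an orthogonal projection is applied to an index. H\"older's inequality for Schatten norms gives the following \emph{contraction bounds}:
\begin{itemize}
\item a contraction of $t$ with $t'$ over one or two indexes has norm at most $\tn t\,\tn{t'}$;
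\item a contraction of $t$ with a matrix $M$ over one index has norm at most $\tn t\,\|M\|_4$;
\item a contraction of $t$ with any tensor $M$ over two indexes has norm at most $\tn t\,\|M\|$.
\end{itemize}

In the next lemma the implied constants are absolute. No bound on $\|t\|$ is assumed.

\head{Lemma 2.1} Let $z$ be a standard Gaussian vector of finite dimension, and let
\[
w_i=(Wz)_i+\sum_{j,k}t_{ijk}\wick{z_jz_k},\qquad t_{ijk}=t_{ikj}.
\]
Put $J=Dw$, $q=\delta(w)$ and $V=\E q^2$. Assume that $\tn t,\|W\|_4\leq\eta\leq1$ and that $1,\|W\|,\sqrt V\leq R$. Then

a) $\|\operatorname{Cov}w\|\lesssim\eta^2$ and $\E\|J\|_4^4\lesssim\eta^4$;

b) each of the following has $L^2$ norm $\lesssim\eta R$:
\[
|w|^2+\tr J^2-V,\qquad \tr J^3,\qquad \langle\nabla q,w\rangle-V,\qquad q(z+w)-q(z)-V;
\]

c) $(\nabla q)(z+w)$ has $L^2$ norm $\lesssim R$, and $H_{S'}(z+w)$ has $L^2$ norm $\lesssim R\|S'\|$ for every symmetric matrix $S'$.

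\head{Proof} Write $J=W+\sum_az_aD_a$, where $(D_a)_{ij}=2t_{ija}$. Then
\[
\Gamma:=\operatorname{Cov}w=WW^\top+\tfrac12\sum_aD_aD_a^\top
\]
has norm $\lesssim\eta^2$. By Wick's formula and the Cauchy--Schwarz inequality,
\[
\E\Big\|\sum_az_aD_a\Big\|_4^4\leq\Big\|\sum_aD_aD_a^\top\Big\|^2+\Big\|\sum_aD_a^\top D_a\Big\|^2+\sum_{a,b}\|D_aD_b^\top\|^2\lesssim\eta^4 .
\]
This proves a). In particular, the contraction of $w$ with one index of a deterministic tensor $N$ satisfies
\begin{equation}
\E\|N(w)\|^2\leq\|\Gamma\|_{\op}\|N\|^2\lesssim\eta^2\|N\|^2. \label{Nw}
\end{equation}
The remaining estimates follow from (\ref{poinc}), by bounding a mean and a gradient. Sizes of random quantities are meant in $L^2$.

The mean of $|w|^2+\tr J^2$ is $V$. The gradient of $\tr J^2$ has components $2\tr D_aW+2\sum_bz_b\tr D_aD_b$, so it is $O(\eta R)$. The gradient of $|w|^2$ is $2J^\top w$. Now $J^\top w$ has mean $\sum_aD_a^\top We_a=O(\eta R)$, where $e_a$ denotes the coordinate vectors. Its derivatives are $D_a^\top w+J^\top Je_a$, and
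\[
\E\sum_a|D_a^\top w|^2=\Big\langle\sum_aD_aD_a^\top,\Gamma\Big\rangle\lesssim\eta^4,\qquad \|J^\top J\|=\|J\|_4^2 .
\]
Hence $J^\top w=O(\eta R)$, which gives the first bound in b). Next, $\tr J^3$ has mean $\tr W^3+3\tr(W\sum_aD_a^2)=O(\eta^2R)$. Its gradient $(3\tr D_aJ^2)_a$ has norm $\lesssim\eta\|J\|_4^2$. This gives the second bound.

Let $S$ and $M$ be the symmetrizations of $W$ and $t$. Then
\[
q=H_S(z)+\langle M,\mathbf H_3(z)\rangle,\qquad V=2\|S\|^2+6\|M\|^2,\qquad\tn M\leq\eta .
\]
We claim that the vectors $Sw$, $M(z,w)$ and $M(w,w)$ are $O(\eta R)$. For $Sw$ this is (\ref{Nw}). The mean of $M(z,w)$ is a contraction of $M$ with $W$ over two indexes, and its derivative is $M(\cdot,w)+M(z,J\,\cdot)$. The mean of $M(w,w)$ is a contraction of $M$ with $\Gamma$, and its derivative is $2M(w,J\,\cdot)$. The claim now follows from (\ref{Nw}), a) and $\|J\|_{\op}\leq\|J\|_4$. Consequently
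\[
(\nabla^2q)w=2Sw+6M(z,w),\qquad G:=(\nabla q)(z+w)-\nabla q(z)=(\nabla^2q)w+3M(w,w)
\]
are both $O(\eta R)$. This proves the first part of c). Also, $\langle\nabla q,w\rangle$ has mean $\E\{q\delta(w)\}=V$ and gradient $(\nabla^2q)w+J^\top\nabla q=O(\eta R)$, which is the third bound in b).

The gradient of $q(z+w)-q(z)$ is $G+J^\top(\nabla q+G)=O(\eta R)$. Its mean is $\langle S,2S+\Gamma\rangle+\langle M,\kappa_3\rangle$, where $\kappa_3$ is the third cumulant of $z+w$. With $t_\theta:=t(\theta,\cdot,\cdot)$ and $b:=\theta+W^\top\theta$ we have
\[
\kappa_3(\theta,\theta,\theta)=6\langle t_\theta b,b\rangle+8\tr t_\theta^3 .
\]
The contraction bounds give $\|\kappa_3-6M\|\lesssim\eta^2$. Hence the mean is $V+O(\eta^2R)$, and b) is proved.

Finally, $H_{S'}(z+w)$ has mean $\langle S',2S+\Gamma\rangle=O(R\|S'\|)$ and gradient $2(\mathrm{Id}+J)^\top S'(z+w)=O(\|S'\|)$. \eop

\begin{center}
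\textbf{3. A FOURTH MOMENT THEOREM FOR LIKELIHOOD RATIOS}
\end{center}

In this section we consider a sequence of quadratic models. All the objects, including the spaces, may vary along the sequence, and we omit its index. In $dP/dP_0$ we ignore any singular part.

A few directions of $g$ may have a large influence on the data; in cosmology they are the modes of long wavelength. We treat them separately. Let $\cK$ be a subspace of finite dimension $d\geq0$, and let $\Pi$ be the projection on $\cK^\perp$. We call $\cK$ \emph{admissible} if $\cK=(\cK\cap\cO)\oplus(\cK\cap\cO^\perp)$ and
\begin{equation}
(1+d)^2\|\Sigma\|\to0,\qquad\tr\{(\mathrm{Id}-\Pi)\Lambda\}=O(1),\qquad\|\Pi\Lambda\Pi\|\to0. \label{adm}
\end{equation}
Write $g=\varphi+z$, with $\varphi\in\cK$ and $z$ the component in $\cK^\perp$. Split $\varphi=\varphi'+\varphi''$ and $z=y+\zeta$ into their observed and hidden parts, so that $\xi=\varphi'+y$. For $v\in\cK$, define the symmetric operator $S(v)$ on $\cO\cap\cK^\perp$ by
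\[
\langle S(v)\theta,\theta\rangle=2\langle A(\theta)\theta,v\rangle .
\]
It describes how the long mode $v$ modulates the covariance of $y$. Put $Z_0:=\E\{Z(\xi)\mid y\}=\wick{\langle A(y)y,y\rangle}$ and
\[
q:=Z_0+H_{S(\varphi)}(y),\qquad V=V(\varphi):=\E(q^2\mid\varphi)=\E Z_0^2+2\|S(\varphi)\|^2 .
\]
Let $\overline P$ and $\overline P_0$ be the laws of $(X,\varphi'')$ and $(\xi,\varphi'')$. We regard $q$ and $V$ as functions on the sample space $\cO+\cK$ of these laws.

\head{Theorem 3.1} Assume that $F=O(1)$ and that $\cK$ is admissible. Then $\overline P$ and $\overline P_0$ are mutually contiguous, and under $\overline P_0$
\begin{equation}
\log\frac{d\overline P}{d\overline P_0}=q-\frac V2+o_P(1),\qquad q=Z+H_{S(\varphi'')}(y)+o_{L^2}(1). \label{exp}
\end{equation}
For every real $\tau$, $\E(e^{i\tau q}\mid\varphi)-e^{-\tau^2V/2}\to0$ in probability. If in addition $\E\|S(\varphi'')\|^2\to0$, then
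\[
\log\frac{dP}{dP_0}=Z-\frac{V(\varphi')}2+o_P(1).
\]

\head{Remark 3.1} Thus all the hidden variables, except $\varphi''$, disappear from the likelihood ratio. This holds even when $\E|u|^2\to\infty$. In that case the likelihood ratio which one would obtain by revealing the hidden variables need not be tight.

\head{Proof} We first describe the idea. The density of the image of the Gaussian measure under a map $g\mapsto g+w(g)$ is governed by $\delta(w)$. The observed components of $w$ must equal $u$, but the hidden ones are at our disposal. We choose them so that $\delta(w)$ no longer involves $\zeta$. Lemma 2.1 then controls the other terms in the change of variables formula.

\emph{Reduction to finite dimension.} Compress the $A_i$ to an increasing sequence of finite-dimensional subspaces which contain $\cO+\cK$ and have dense union. This leaves $Z$, $q$ and $V$ unchanged, and does not increase the quantities in (\ref{adm}). For a fixed model, the resulting vectors $(X,\varphi'')$ converge in $L^2$.

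We use the following result of Nourdin, Nualart and Poly (2013). For vectors of fixed dimension whose components are polynomials of bounded degree in $g$, convergence in law implies convergence in total variation, provided that the expected determinants of the Malliavin matrices stay away from zero. Here the limiting Malliavin matrix is close to the identity on the event that all the $A_ig$ are small, and this event has positive probability. So each model can be replaced by a compression which is arbitrarily close to it in total variation. We assume from now on that $g$ has finite dimension, and we write $\mu$ for its law.

\emph{The map.} Decompose
\[
u=u^0(z)+B(\varphi)z+r .
\]
The first two terms take values in $\cO\cap\cK^\perp$, and for $\theta$ in this space
\[
\langle\theta,u^0\rangle=\wick{\langle A(\theta)z,z\rangle},\qquad\langle\theta,B(\varphi)z\rangle=2\langle A(\theta)\varphi,z\rangle .
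\]
The remainder $r$ is the sum of the component of $u$ in $\cK$ and of a vector in $\cO\cap\cK^\perp$ which depends on $\varphi$ only. Since $\|A(\theta)\|^2\leq\|\Sigma\|\,|\theta|^2/2$, we have
\begin{equation}
\tfrac12\E\|Dr\|^2=\E|r|^2\leq(d+d^2)\|\Sigma\|\to0, \label{r}
\end{equation}
and also
\begin{equation}
\|B(\varphi)\|_{\op}^2\leq2\|\Sigma\|\,|\varphi|^2,\qquad\|B(\varphi)\|^2\leq4\langle\Lambda\varphi,\varphi\rangle . \label{B}
\end{equation}
Let $\Pi''$ be the projection on $\cO^\perp\cap\cK^\perp$, and define
\[
w^0:=u^0-\Pi''\,\wick{A(y)(2y+\zeta)}\,,\qquad W(\varphi):=B(\varphi)-\{B(\varphi)\Pi''\}^\top,
\]
\[
w^1:=w^0+W(\varphi)z,\qquad w:=w^1+r,\qquad\Psi(g):=g+w(g).
\]
The field $w-u$ takes values in $\cO^\perp\cap\cK^\perp$. Hence the projection of $\Psi(g)$ on $\cO+\cK$ is $(X,\varphi'')$. Moreover
\[
\langle A(y)z,z\rangle-\langle A(y)(2y+\zeta),\zeta\rangle=\langle A(y)y,y\rangle ,
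\]
and the symmetric part of $W(\varphi)$ is $S(\varphi)$, extended by zero on the hidden directions. Therefore
\[
\delta(w^1)=q .
\]
Since $w-u$ has only hidden components, $\E\{\delta(w)\mid\xi\}=\E\{\delta(u)\mid\xi\}=Z(\xi)$. By (\ref{r}), $\delta(r)\to0$ in $L^2$. Thus $Z=\E(q\mid\xi)+o_{L^2}(1)$, which is the second relation in (\ref{exp}).

The tensor $t$ of $w^0$ is a fixed linear combination of permuted and projected copies of the tensor $(\Pi A_i\Pi)_{jk}$. The Gram matrices of the flattenings of the latter are dominated by $\Sigma/2$ and $\Pi\Lambda\Pi$. Hence
\[
\tn t^4\lesssim\|\Sigma\|^2+\|\Pi\Lambda\Pi\|^2\to0 .
\]
By (\ref{adm}) and (\ref{B}), $\E\|W(\varphi)\|^2=O(1)$ and $\|W(\varphi)\|_{\op}=o_P(1)$, so $\|W(\varphi)\|_4=o_P(1)$. Also $\E V=O(1)$, because $\E Z_0^2\leq F$. We can thus apply Lemma 2.1 to $w^1$, conditionally on $\varphi$, with $R=O_P(1)$ and $\eta=o_P(1)$.

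In particular, $\chi(\tau):=\E(e^{i\tau q}\mid\varphi)$ satisfies
\[
\chi'(\tau)=-\tau\,\E\left(e^{i\tau q}\langle\nabla_zq,w^1\rangle\mid\varphi\right)=-\tau V\chi(\tau)+O(|\tau|\eta R).
\]
This proves the conditional normality of $q$, by the argument of Nualart and Ortiz-Latorre (2008).

\emph{The Jacobian.} With respect to $\cK\oplus\cK^\perp$ we have
\[
Dw=\begin{pmatrix}a&b\\ c&J\end{pmatrix},\qquad J=D_zw^1 .
\]
By (\ref{r}) and (\ref{B}), $\E\|a\|^2+\E\|b\|^2\to0$ and $\E\|c\|^2=O(1)$. Choose positive numbers $s\to0$ such that $\E\|b\|^2/s^2\to0$. Then $Dw$ is conjugate, by a deterministic matrix, to
\[
\widetilde J:=\begin{pmatrix}a&b/s\\ sc&J\end{pmatrix}.
\]
The three blocks other than $J$ are $o_P(1)$ in Hilbert--Schmidt norm. Hence
\[
\|\widetilde J\|_4=o_P(1),\qquad\tr\widetilde J^{\,k}=\tr J^k+o_P(1)\quad\text{for }k=2,3 .
\]
The set $\Omega:=\{g:\|\widetilde J(g)\|_{\op}\leq1/2\}$ has probability tending to one, and it is convex because $\widetilde J$ is linear in $g$. Since $w$ is quadratic,
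\[
\Psi(g_1)-\Psi(g_2)=\left\{\mathrm{Id}+Dw\left(\tfrac{g_1+g_2}2\right)\right\}(g_1-g_2),
\]
so $\Psi$ is injective on $\Omega$. The image under $\Psi$ of the restriction of $\mu$ to $\Omega$ therefore has density $e^{\ell(g)}$ with respect to $\mu$ at the point $\Psi(g)$, $g\in\Omega$, where
\begin{align*}
\ell(g)&=\langle g,w\rangle+\tfrac12|w|^2-\log\det(\mathrm{Id}+\widetilde J)\\
&=\delta(w)+\tfrac12\left(|w|^2+\tr\widetilde J^{\,2}\right)-\tfrac13\tr\widetilde J^{\,3}+O(\|\widetilde J\|_4^4).
\end{align*}
The component of $r$ in $\cK^\perp$ depends on $\varphi$ only. So (\ref{Nw}) gives $\langle w^1,r\rangle=o_P(1)$, whence $|w|^2=|w^1|^2+o_P(1)$. By Lemma 2.1 b),
\begin{equation}
\ell(g)=q(g)+\tfrac12V(g)+o_P(1). \label{ell}
\end{equation}

\emph{Passing from $g$ to $\Psi(g)$.} Lemma 2.1 b) also gives $q(g+w^1)=q(g)+V(g)+o_P(1)$. We claim that the derivatives of $q$ of orders one, two and three, in all the variables, are $O_P(1)$ at the point $g+w^1$.

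Indeed, $q$ belongs to the third chaos and has bounded variance, so its third derivative is a bounded constant tensor. The second derivative is then controlled by (\ref{Nw}). The gradient in $z$ is controlled by Lemma 2.1 c). The derivative along $v\in\cK$ is $H_{S(v)}(z+w^1)$. This is controlled by the same lemma, because the sum of $\|S(v)\|^2$ over an orthonormal basis of $\cK$ is $\E\|S(\varphi)\|^2=O(1)$. The claim follows.

Since $r=o_P(1)$, Taylor's formula gives $q(\Psi(g))=q(g)+V(g)+o_P(1)$. The bound on $S$ also gives $V(\Psi(g))=V(g)+o_P(1)$. With $\psi:=q-V/2$, we conclude from (\ref{ell}) that
\[
\ell(g)=\psi(\Psi(g))+o_P(1).
\]

\emph{Conclusion.} Choose $\varepsilon\to0$ so slowly that $\Omega':=\Omega\cap\{|\ell-\psi\circ\Psi|\leq\varepsilon\}$ has probability tending to one. Let $Q$ be the law of $\Psi(g)$. Up to a mass $o(1)$, $Q$ is carried by $\Psi(\Omega')$ and has there a density between $e^{\psi-\varepsilon}$ and $e^{\psi+\varepsilon}$. Also
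\[
\mu(\Psi(\Omega'))=\E\left(1_{\Omega'}e^{-\ell}\right).
\]
By (\ref{ell}), the tightness of $V$ and the conditional normality of $q$, the lower limit of the right-hand side is at least one. Hence $\mu(\Psi(\Omega'))\to1$. Moreover, $\psi$ is tight under both $\mu$ and $Q$. It follows that, for $K\to\infty$ slowly enough,
\[
\left\|Q-\min(e^\psi,K)\,\mu\right\|_{TV}\to0 .
\]
The function $\psi$ depends only on the coordinates in $\cO+\cK$. Taking marginals, we obtain the same relation with $\overline P$ and $\overline P_0$ in place of $Q$ and $\mu$. This gives mutual contiguity and (\ref{exp}).

If $\E\|S(\varphi'')\|^2\to0$, we may replace $\psi$ in this relation by $Z-V(\varphi')/2$, after letting $K$ grow more slowly. This function depends only on the coordinates in $\cO$, so we can take marginals once more. \eop

We now turn to optimality. Normalize $u$ so that $F=1$, and let $P_h$ be the law of $\xi+hu$. We say that \emph{the bispectrum is optimal} if, under $P_0$ and for every bounded sequence $h$,
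\begin{equation}
Z\to_d\mathcal N(0,1),\qquad\log\frac{dP_h}{dP_0}=hZ-\frac{h^2}2+o_P(1). \label{LAN}
\end{equation}
This is local asymptotic normality with central sequence $Z$. It implies that $Z$ is asymptotically sufficient, that the one-sided test based on $Z$ is asymptotically uniformly most powerful, and that $Z$ is a locally asymptotically minimax estimator of $h$ (van der Vaart (1998), Chapters 8 and 15). In the following, $\Sigma$, $\kappa_4$ and $\Lambda$ refer to $h=1$.

\head{Condition A} $\Lambda=\Lambda'+\Lambda''$, where the symmetric operators $\Lambda'$ are bounded in trace norm and $\|\Lambda''\|\to0$.

\medskip
Condition A holds if $\E|u|^2=O(1)$. We always have $F\leq\E\delta(u)^2\leq3\E|u|^2$, so this is the case in which the bispectrum retains a fixed fraction of the energy of the perturbation. Condition A also holds if $\|\Lambda\|\to0$, however large $\E|u|^2$ may be.

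\head{Theorem 3.2} \emph{(Fourth Moment Theorem for Likelihood Ratios)} If the bispectrum is optimal, then
\begin{equation}
\|\Sigma\|+\|\kappa_4\|\to0. \label{crit}
\end{equation}
Conversely, under Condition A, (\ref{crit}) implies that the bispectrum is optimal.

\head{Proof} Assume (\ref{LAN}). Let $U$ be a polynomial on $\cO$ of unit variance in the chaos of order $k$, where $k=2$ or $4$. By contiguity, $U(X)$ is tight under $P_1$. It is a polynomial in $g$ of degree at most eight, so it is bounded in $L^2$. Pass to a subsequence along which $(Z,U)\to_d(Z^*,U^*)$ under $P_0$. Le Cam's third lemma and uniform integrability give
\[
\E U(X)\to\E\left(U^*e^{Z^*-1/2}\right).
\]
Since $Z$ belongs to the third chaos and is asymptotically standard Gaussian, $|\nabla Z|^2\to3$ in $L^2$ (Nualart and Ortiz-Latorre (2008)). Let $\mathcal L$ be the Ornstein--Uhlenbeck generator and $\mathrm{He}_j$ the $j$-th Hermite polynomial. Then
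\[
(\mathcal L+3j)\,\mathrm{He}_j(Z)=(|\nabla Z|^2-3)\,\mathrm{He}_j''(Z)\to0\quad\text{in }L^2(P_0).
\]
We have $\mathcal LU=-kU$, and $k\neq3j$ for all $j$. Hence $\E\{U^*\mathrm{He}_j(Z^*)\}=0$ for all $j$, that is, $\E(U^*\mid Z^*)=0$. So $\E U(X)\to0$ for every choice of $U$. Now
\[
\E\mathbf H_2(X)=\Sigma,\qquad\E\mathbf H_4(X)=\kappa_4+3\operatorname{Sym}(\Sigma\otimes\Sigma),
\]
and (\ref{crit}) follows.

Conversely, assume Condition A and (\ref{crit}). Let $d_0\to\infty$ so slowly that $d_0^2(\|\Sigma\|+\|\kappa_4\|+\|\Lambda''\|)\to0$. Take eigenvectors of $\Lambda'$ for its $d_0$ eigenvalues of largest modulus, or all of them if there are fewer. Let $\cK$ be spanned by their projections on $\cO$ and $\cO^\perp$. Then $d\leq2d_0$, and
\[
\tr\{(\mathrm{Id}-\Pi)\Lambda\}\leq\tr|\Lambda'|+\sqrt d\,\|\Lambda''\|,\qquad\|\Pi\Lambda\Pi\|\leq d_0^{-1/2}\tr|\Lambda'|+\|\Lambda''\| .
\]
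So $\cK$ is admissible for $hu$, whenever $h$ is bounded.

Let $v\in\cK$ be a unit vector. By (\ref{k4}), for $\theta\in\cO\cap\cK^\perp$,
\[
\langle S(v)\theta,\theta\rangle^2\leq4|A(\theta)\theta|^2\leq\tfrac1{12}\kappa_4(\theta,\theta,\theta,\theta).
\]
Average this over a centred Gaussian $\theta$ whose covariance $S_\pm$ is the positive or the negative part of $S(v)$. We obtain $\|S_\pm\|^4\leq\frac14\|\kappa_4\|\,\|S_\pm\|^2$. Thus $\|S(v)\|^2\leq\|\kappa_4\|/2$, and
\[
\E\|S(\varphi)\|^2\leq d\|\kappa_4\|/2\to0 .
\]
For $h=1$ it follows that $q-Z\to0$ in $L^2$ and $V\to1$ in $L^1$. For general $h$, the functions $q$ and $V$ are multiplied by $h$ and $h^2$. Theorem 3.1 now gives (\ref{LAN}). \eop

\head{Remark 3.2} A central limit theorem for $Z$ does not imply optimality. Add to an optimal model the term $n^{-1/2}g_0\xi$, where $g_0$ is a new hidden variable. This leaves $Z$ unchanged. But (\ref{k4}) is now at least $12|\theta|^4/n$, and averaging over a standard Gaussian $\theta$ shows that $\|\kappa_4\|$ stays away from zero.

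\head{Corollary 3.1} The bispectrum is optimal if $\|\Sigma\|+\|\Lambda\|\to0$.

In particular, suppose that the rotation group acts orthogonally on $g$, that it preserves $\cO$, and that $u$ is equivariant. Let $\tau_k$ be the sum of the traces of $\Sigma$ and $\Lambda$ on the isotypic components of multipole $k$. Then the bispectrum is optimal if $\sum_k\tau_k^2/(2k+1)\to0$. This holds whenever $\E|u|^2=O(1)$ and $\tau_k\to0$ for each fixed $k$.

\head{Proof} For the first statement, apply Theorem 3.1 with $\cK=\{0\}$. In the isotropic case $\Sigma$ and $\Lambda$ commute with rotations. Each of their eigenvalues at multipole $k$ has multiplicity at least $2k+1$, and so is at most $\tau_k/(2k+1)$. Hence $\|\Sigma\|^2+\|\Lambda\|^2\leq\sum_k\tau_k^2/(2k+1)$. Finally, $\sum_k\tau_k=\frac32\E|u|^2$. \eop

The last result of this section covers amplitudes above the detection boundary. We drop the normalization $F=1$.

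\head{Lemma 3.1} If $F+\|\Sigma\|\to\infty$, then $P$ and $P_0$ are asymptotically mutually singular.

\head{Proof} It suffices to find a polynomial $U$ of degree at most three, centred and of unit variance under $P_0$, with $\E U(X)\to\infty$. Then $|U(X)|\to\infty$ in probability, by the Carbery--Wright inequality. Along subsequences where $\|\Sigma\|\to\infty$, take $U=H_\Sigma/(\sqrt2\|\Sigma\|)$. Along subsequences where $\|\Sigma\|$ is bounded, take $U=Z/\sqrt F$. In this case $\E U(X)=\sqrt F+O(1)$, because
\[
\sum_{i,j,k}(\tr A_iA_jA_k)^2=\tr\Big(\sum_iA_i\otimes A_i\Big)^3\leq\Big\|\sum_iA_i\otimes A_i\Big\|^3=(\|\Sigma\|/2)^3 .
\]
\eop

\begin{center}
\textbf{4. THE LOCAL MODEL}
\end{center}

We return to (\ref{local}), and assume that
\[
C_l>0\ \text{ for all }l\geq1,\qquad l^\alpha C_l\to c\in(0,\infty),\qquad\alpha>1 .
\]
For $\alpha\leq2$ the field $\Phi$ is a random distribution, but the harmonic coefficients of $\wick{\Phi^2}$ are well defined because $\sum_l(2l+1)C_l^2<\infty$. Let $P_f$ be the law of the observed coefficients; all limits are as $L\to\infty$. Put
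\[
\sigma_L^2:=\sum_{l=1}^L\frac{2l+1}{4\pi}C_l .
\]
For $\alpha>2$, $\sigma_L^2$ has a finite limit $\sigma^2$. Define
\[
\Theta:=1\quad\text{if }\alpha\leq2,\qquad\Theta:=\frac1{4\pi\sigma^2}\int_{S^2}\Phi^2\quad\text{if }\alpha>2 .
\]
Let $N$ be a standard Gaussian variable independent of $\Theta$.

\head{Theorem 4.1} The Fisher information (\ref{ZF}) satisfies
\[
F\asymp L^{4-\alpha}\ \ (\alpha<2),\qquad F\sim\frac{4c}\pi L^2\log L\ \ (\alpha=2),\qquad F\sim8\sigma^2L^2\ \ (\alpha>2).
\]
If $|f|\sqrt F\to\infty$, then $P_f$ and $P_0$ are asymptotically mutually singular. If $f\sqrt F$ is bounded, they are mutually contiguous, and under $P_0$
\begin{equation}
\log\frac{dP_f}{dP_0}=f\widehat Z-\frac{f^2}2\widehat F+o_P(1). \label{main}
\end{equation}
Moreover, under $P_0$,
\begin{equation}
\frac{\widehat Z-Z}{\sqrt F}=o_P(1),\qquad\left(\frac{\widehat Z}{\sqrt F},\frac{\widehat F}F\right)\to_d(\sqrt\Theta\,N,\Theta). \label{joint}
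\end{equation}

\head{Remark 4.1} The growth $L^2\log L$ at $\alpha=2$ is well known in cosmology (Babich and Zaldarriaga (2004)). The new statements are those on the likelihood ratio.

\head{Proof} Write $\Phi=\sum\sqrt{C_l}\,g_{lm}Y_{lm}$. The vector $X=(a_{lm}/\sqrt{C_l})_{l\leq L}$ is a quadratic model $\xi+fu$, where
\[
(A_{lm})_{k\nu,l'm'}=\sqrt{\frac{C_kC_{l'}}{C_l}}\int_{S^2}Y_{lm}Y_{k\nu}Y_{l'm'} .
\]
In this proof $\Sigma$ and $\Lambda$ refer to $u$, that is, to $f=1$. The squares of the integrals above sum over $m,\nu,m'$ to $\gamma^2_{kll'}$. The statistic $Z$ and the number $F$ of Section 2 are those in (\ref{ZF}). No Wick corrections appear in $Z$, because $\sum_mY_{lm}^2$ is constant and the multipole zero is absent.

We use two standard facts (Varshalovich, Moskalev and Khersonskii (1988), Chapter 8): $\gamma_{kll'}$ vanishes unless $|k-l|\leq l'\leq k+l$, and
\begin{equation}
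\sum_{l'\geq0}\gamma^2_{kll'}=\frac{(2k+1)(2l+1)}{4\pi}. \label{sum}
\end{equation}

\emph{The operators $\Sigma$ and $\Lambda$.} By Schur's lemma they are scalar on each multipole, with eigenvalues given by
\[
(2l+1)\Sigma_l=2\sum_{k,l'\geq1}\gamma^2_{kll'}\frac{C_kC_{l'}}{C_l},\qquad(2k+1)\Lambda_k=\sum_{l\leq L}\sum_{l'\geq1}\gamma^2_{kll'}\frac{C_kC_{l'}}{C_l}.
\]
In the first sum we may assume $k\leq l'$, at the cost of a factor two. Then $l'\geq l/2$ and $C_{l'}\lesssim\min(C_k,C_l)$. So (\ref{sum}) gives
\[
\Sigma_l\lesssim\sigma_l^2+l^\alpha\sum_{k>l}k^{1-2\alpha}\lesssim\sigma_l^2 .
\]
In the second sum, the terms with $l'\geq l/2$ have $C_{l'}\lesssim C_l$. The other terms have $l/2<k<3l/2$ and $C_k\lesssim C_l$, and for them we apply (\ref{sum}) to the sum over $l$. This gives
\begin{equation}
\Lambda_k\lesssim L^2C_k+\sigma_L^2\,1_{\{k\leq2L\}}. \label{Lam}
\end{equation}
Since $\sigma_L^2\lesssim L$, we obtain
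\begin{equation}
\|\Sigma\|\lesssim L\sigma_L^2,\qquad\tr\Lambda\lesssim L^2\sigma_L^2,\qquad\|\Lambda\|\lesssim L^2. \label{norms}
\end{equation}

\emph{The information.} If $k$ is the smallest entry of a triple, the other two entries are comparable. Hence $\omega^2_{kll'}\asymp\gamma^2_{kll'}C_k$, and
\begin{equation}
\sum_{k\leq l,l'\leq L}\omega_{kll'}^2\lesssim(2k+1)C_kL^2 . \label{tail}
\end{equation}
Summing over $k$ gives $F\lesssim L^2\sigma_L^2$. The terms with $k\leq L/4$ and $L/2\leq l\leq3L/4$ give the matching lower bound. So $F\asymp L^2\sigma_L^2$.

Let $\alpha\geq2$, and fix a small $\epsilon>0$. The triples whose smallest entry satisfies $k>\epsilon l$ contribute
\[
\lesssim\sum_{l\leq L}(2l+1)\sum_{\epsilon l<k\leq l}(2k+1)C_k=o(L^2\sigma_L^2).
\]
For $k\leq\epsilon l$ and $l\to\infty$ we have $\omega_{kll'}=4\gamma_{kll'}\sqrt{C_k}\,\{1+O(\epsilon)+o(1)\}$. The smallest entry can occupy three positions, so (\ref{sum}) yields $F\sim8L^2\sigma_L^2$. This proves the three estimates for $F$. The same computation shows that, for fixed $k$, the triples with smallest entry $k$ contribute to $F$ an amount asymptotic to
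\begin{equation}
8L^2\,\frac{2k+1}{4\pi}\,C_k . \label{share}
\end{equation}
The statement on singularity follows from Lemma 3.1.

\emph{The likelihood ratio.} Let $f=h/\sqrt F$, with $h$ bounded. We show that
\begin{equation}
\log\frac{dP_f}{dP_0}=h\frac Z{\sqrt F}-\frac{h^2}2\Theta+o_P(1),\qquad\left(\frac Z{\sqrt F},\Theta\right)\to_d(\sqrt\Theta\,N,\Theta). \label{LAMN}
\end{equation}
By (\ref{norms}), $\|\Sigma\|/F\lesssim1/L$ and $\|\Lambda\|/F\lesssim1/\sigma_L^2$. For $\alpha\leq2$ both tend to zero, and Corollary 3.1 gives (\ref{LAMN}).

For $\alpha>2$, let $\cK$ be spanned by the multipoles $k\leq\log L$. By (\ref{Lam}) and (\ref{norms}), $\cK$ is admissible for $fu$. It is contained in $\cO$, so $\varphi''=0$. By Theorem 3.1 it remains to prove that $V\to\Theta$ in probability when $h=1$.

The quadratic form $2\|S(\varphi)\|^2$ is invariant under rotations. Hence it equals $\sum_{k\leq\log L}c_k\sum_\nu g_{k\nu}^2$, for some $c_k\geq0$. Taking the expectation of the part of multipole $k$, we find
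\[
(2k+1)c_k=\frac{2C_k}F\sum_{\log L<l,l'\leq L}\gamma_{kll'}^2\left(\sqrt{C_{l'}/C_l}+\sqrt{C_l/C_{l'}}\right)^2 .
\]
For fixed $k$, (\ref{sum}) therefore gives $c_k\to C_k/(4\pi\sigma^2)$. These limits, multiplied by $2k+1$, sum to one. On the other hand, by (\ref{exp}),
\[
\E Z_0^2+\sum_k(2k+1)c_k=\E V\to1 .
\]
By Scheff\'e's lemma, $\E Z_0^2\to0$ and $V\to\Theta$ in $L^1$. This proves (\ref{LAMN}); contiguity is part of Theorem 3.1.

\emph{The feasible statistics.} Under $P_0$, the ratios $\rho_l:=\widehat C_l/C_l$ are independent, with the laws of $\chi^2_{2l+1}/(2l+1)$. They are also independent of the whole array $\widehat I$, which depends only on the directions of the vectors $(a_{lm})_m$.

For a triple $\mathbf l=(l_1,l_2,l_3)$ put $\rho_{\mathbf l}:=\rho_{l_1}\rho_{l_2}\rho_{l_3}$, so that $I_{\mathbf l}=\sqrt{\rho_{\mathbf l}}\,\widehat I_{\mathbf l}$. For distinct unordered triples the $I_{\mathbf l}$ are orthogonal, and $\E I_{\mathbf l}^2\leq6$. Since $\E\rho_{\mathbf l}\geq1$, both statements hold for $\widehat I_{\mathbf l}$ as well. Write
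\[
\omega_{\mathbf l}=\sum_{j=1}^3\omega_{\mathbf l}^{(j)},\qquad\omega_{\mathbf l}^{(j)}:=\frac{2\gamma_{\mathbf l}\sqrt{C_{l_1}C_{l_2}C_{l_3}}}{C_{l_j}} .
\]
The estimated weights are $\widehat\omega_{\mathbf l}=\sum_j\omega_{\mathbf l}^{(j)}\sqrt{\rho_{\mathbf l}}/\rho_{l_j}$. Hence
\[
\widehat\omega_{\mathbf l}\widehat I_{\mathbf l}-\omega_{\mathbf l}I_{\mathbf l}=\widehat I_{\mathbf l}\sqrt{\rho_{\mathbf l}}\,\sum_j\omega_{\mathbf l}^{(j)}(\rho_{l_j}^{-1}-1).
\]
As $2l+1\geq3$, the variable $\rho_l^{-1}$ is integrable, and $\E\{\rho_{\mathbf l}(\rho_{l_j}^{-1}-1)^2\}\lesssim1/l_j$. Therefore
\[
\E(\widehat Z-Z)^2\lesssim\sum_{\mathbf l}\sum_j\frac{(\omega_{\mathbf l}^{(j)})^2}{l_j}\lesssim\sum_{l\leq L}\Sigma_l\lesssim L\sigma_L^2=o(F).
\]

Similarly, $\widehat\omega_{\mathbf l}/\omega_{\mathbf l}$ is a convex combination of the variables $\sqrt{\rho_{\mathbf l}}/\rho_{l_j}$. If $k$ is the smallest entry of $\mathbf l$, each of them is within $O(k^{-1/2})$ of one in $L^2$. So
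\[
\E|\widehat\omega_{\mathbf l}^2-\omega_{\mathbf l}^2|\lesssim k^{-1/2}\omega_{\mathbf l}^2 .
\]
For $\alpha\leq2$ we have $\sigma_L^2\to\infty$, and (\ref{tail}) gives $\E|\widehat F-F|=o(F)$. For $\alpha>2$ and fixed $k$, the ratio $\widehat\omega_{\mathbf l}^2/\omega_{\mathbf l}^2$ tends to $\rho_k$ in $L^1$ as the other two entries diverge. Then (\ref{tail}) and (\ref{share}) give
\[
\frac{\widehat F}F\to\sum_k\frac{(2k+1)C_k\rho_k}{4\pi\sigma^2}=\Theta\quad\text{in }L^1 .
\]
Together with (\ref{LAMN}), these bounds prove (\ref{main}) and (\ref{joint}). \eop

The statistical consequences are collected in the final theorem. By a \emph{loss} we mean a bounded continuous function $\lambda\geq0$ of $|x|$ which is non-decreasing. We put $f=h/\sqrt F$.

\head{Theorem 4.2}

a) For $1<\alpha\leq2$ the bispectrum is optimal. The test which rejects Gaussianity when $\widehat Z/\sqrt{\widehat F}>z$ is asymptotically uniformly most powerful against $h>0$, and its power tends to $\Pr\{N>z-h\}$.

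b) For every $\alpha>1$, every loss $\lambda$ and every sequence of estimators $\widetilde f$,
\begin{equation}
\lim_{R\to\infty}\liminf_{L\to\infty}\sup_{|h|\leq R}\E_f\,\lambda\left(\sqrt F(\widetilde f-f)\right)\geq\E\lambda\left(N/\sqrt\Theta\right). \label{minimax}
\end{equation}
The estimator $\widehat f:=\widehat Z/\widehat F$ attains this bound. For bounded $h$ it satisfies $\sqrt{\widehat F}(\widehat f-f)\to_d\mathcal N(0,1)$ under $P_f$.

c) For $\alpha>2$ the bispectrum is not optimal. For fixed $h$, under $P_f$,
\[
\sqrt F\left(Z/F-f\right)\to_d h(\Theta-1)+\sqrt\Theta\,N .
\]
The second moment of this limit is $1+h^2\operatorname{Var}\Theta$, which is unbounded in $h$. For squared error, the local minimax bound is $\E(1/\Theta)>1$. Furthermore, let $h\neq0$, and consider any test of asymptotic level in $(0,1)$ which rejects when $Z/\sqrt F$ lies outside a fixed interval. Its limiting power is strictly smaller than that of the test of the same level based on $f\widehat Z-f^2\widehat F/2$.

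\head{Proof} By Theorem 4.1 and Le Cam's third lemma, if $h$ converges then, under $P_f$,
\[
\left(\frac{\widehat Z}{\sqrt F},\frac{\widehat F}F\right)\to_d(Y,\Theta),\qquad Y:=h\Theta+\sqrt\Theta\,N,
\]
and the same holds with $Z$ in place of $\widehat Z$. Part a) follows from the Neyman--Pearson lemma.

Relations (\ref{main}) and (\ref{joint}) say that the model is locally asymptotically mixed normal, with information $\Theta>0$. Inequality (\ref{minimax}) is the local asymptotic minimax theorem for such models (Jeganathan (1983); Le Cam and Yang (2000), Chapter 6). Also, $\sqrt F(\widehat f-f)\to_dY/\Theta-h=N/\sqrt\Theta$, jointly with $\widehat F/F\to_d\Theta$, along every convergent sequence $h$. This proves b).

For c), the limit law is that of $Y-h$. The variable $\Theta$ has mean one and is not constant, so Jensen's inequality gives $\E(1/\Theta)>1$. This number is finite, since $\Theta$ dominates a multiple of a $\chi^2_3$ variable. It is the supremum of the right-hand side of (\ref{minimax}) over the truncations of $x^2$.

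Finally, in the limit experiment the most powerful test is almost surely unique, and it has the form $hY-h^2\Theta/2>c_0$. Given $Y$, the law of $\Theta$ has support $[0,\infty)$. So on the event $hY>c_0$, which has positive probability, this test is not a function of $Y$. \eop

\head{Remark 4.2} Optimality for $\alpha\leq2$ is stable under degradation of the data. Apply to $X$ any linear operator, for instance a beam or a mask, and add independent Gaussian noise with any covariance. After whitening, $u$ is replaced by $Mu$ for some matrix with $\|M\|_{\op}\leq1$. This increases neither $\|\Sigma\|$ nor $\|\Lambda\|$. By (\ref{norms}) and Corollary 3.1, the bispectrum statistic of the degraded data is optimal as soon as its information $F'$ satisfies $F'/L^2\to\infty$.

\head{Remark 4.3} In the Sachs--Wolfe approximation $\alpha=3-n_s$, where $n_s$ is the primordial spectral index. The measured value $n_s\approx0.965$ (Planck Collaboration (2020a)) thus lies in the regime of Theorem 4.2 c). It is close to the transition, so $\Theta$ is concentrated and the loss incurred by $Z/F$ is small for moderate $h$. The estimator $\widehat f$ is a version of the data-dependent normalization of Creminelli, Senatore and Zaldarriaga (2007). It shows that the feasible bispectrum of Marinucci (2006, 2008) has a role beyond dispensing with knowledge of $C_l$: for $\alpha>2$, the random normalization is what restores efficiency.

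\head{Remark 4.4} The results of Section 3 apply to a three-dimensional primordial field observed through any radiation transfer function, and Corollary 3.1 reduces optimality to the decay of explicit traces. We have not evaluated these traces for realistic transfer functions. Efficient estimation when $|f|\sqrt F\to\infty$ is also left open, as is the weakest form of Condition A.

\begin{center}
\textbf{REFERENCES}
\end{center}

\textbf{Babich, D. (2005)} ``Optimal Estimation of Non-Gaussianity'', \emph{Physical Review D}, Vol. 72, 043003

\textbf{Babich, D. and M. Zaldarriaga (2004)} ``Primordial Bispectrum Information from CMB Polarization'', \emph{Physical Review D}, Vol. 70, 083005

\textbf{Carbery, A. and J. Wright (2001)} ``Distributional and $L^q$ Norm Inequalities for Polynomials over Convex Bodies in $\mathbb R^n$'', \emph{Mathematical Research Letters}, Vol. 8, pp. 233--248

\textbf{Creminelli, P., A. Nicolis, L. Senatore, M. Tegmark and M. Zaldarriaga (2006)} ``Limits on Non-Gaussianities from WMAP Data'', \emph{Journal of Cosmology and Astroparticle Physics}, Issue 05, 004

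\textbf{Creminelli, P., L. Senatore and M. Zaldarriaga (2007)} ``Estimators for Local Non-Gaussianities'', \emph{Journal of Cosmology and Astroparticle Physics}, Issue 03, 019

\textbf{Gobet, E. (2001)} ``Local Asymptotic Mixed Normality Property for Elliptic Diffusion: a Malliavin Calculus Approach'', \emph{Bernoulli}, Vol. 7, pp. 899--912

\textbf{Janson, S. (1997)} \emph{Gaussian Hilbert Spaces}, Cambridge University Press

\textbf{Jeganathan, P. (1983)} ``Some Asymptotic Properties of Risk Functions when the Limit of the Experiment is Mixed Normal'', \emph{Sankhy\=a, Series A}, Vol. 45, pp. 66--87

\textbf{Kamionkowski, M., T.L. Smith and A. Heavens (2011)} ``The CMB Bispectrum, Trispectrum, Non-Gaussianity, and the Cramer--Rao Bound'', \emph{Physical Review D}, Vol. 83, 023007

\textbf{Kogo, N. and E. Komatsu (2006)} ``Angular Trispectrum of CMB Temperature Anisotropy from Primordial Non-Gaussianity with the Full Radiation Transfer Function'', \emph{Physical Review D}, Vol. 73, 083007

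\textbf{Komatsu, E. and D.N. Spergel (2001)} ``Acoustic Signatures in the Primary Microwave Background Bispectrum'', \emph{Physical Review D}, Vol. 63, 063002

\textbf{Komatsu, E., D.N. Spergel and B.D. Wandelt (2005)} ``Measuring Primordial Non-Gaussianity in the Cosmic Microwave Background'', \emph{Astrophysical Journal}, Vol. 634, pp. 14--19

\textbf{Le Cam, L. and G.L. Yang (2000)} \emph{Asymptotics in Statistics: Some Basic Concepts}, second edition, Springer-Verlag

\textbf{Marinucci, D. (2006)} ``High-Resolution Asymptotics for the Angular Bispectrum of Spherical Random Fields'', \emph{Annals of Statistics}, Vol. 34, pp. 1--41

\textbf{Marinucci, D. (2008)} ``A Central Limit Theorem and Higher Order Results for the Angular Bispectrum'', \emph{Probability Theory and Related Fields}, Vol. 141, pp. 389--409

\textbf{Marinucci, D. and G. Peccati (2011)} \emph{Random Fields on the Sphere}, Cambridge University Press

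\textbf{Nourdin, I., D. Nualart and G. Poly (2013)} ``Absolute Continuity and Convergence of Densities for Random Vectors on Wiener Chaos'', \emph{Electronic Journal of Probability}, Vol. 18, no. 22

\textbf{Nualart, D. and S. Ortiz-Latorre (2008)} ``Central Limit Theorems for Multiple Stochastic Integrals and Malliavin Calculus'', \emph{Stochastic Processes and their Applications}, Vol. 118, pp. 614--628

\textbf{Nualart, D. and G. Peccati (2005)} ``Central Limit Theorems for Sequences of Multiple Stochastic Integrals'', \emph{Annals of Probability}, Vol. 33, pp. 177--193

\textbf{Planck Collaboration (2020a)} ``Planck 2018 Results. VI. Cosmological Parameters'', \emph{Astronomy and Astrophysics}, Vol. 641, A6

\textbf{Planck Collaboration (2020b)} ``Planck 2018 Results. IX. Constraints on Primordial Non-Gaussianity'', \emph{Astronomy and Astrophysics}, Vol. 641, A9

\textbf{Ramer, R. (1974)} ``On Nonlinear Transformations of Gaussian Measures'', \emph{Journal of Functional Analysis}, Vol. 15, pp. 166--187

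\textbf{Smith, T.L., M. Kamionkowski and B.D. Wandelt (2011)} ``Probability Distribution for Non-Gaussianity Estimators'', \emph{Physical Review D}, Vol. 84, 063013

\textbf{van der Vaart, A.W. (1998)} \emph{Asymptotic Statistics}, Cambridge University Press

\textbf{Varshalovich, D.A., A.N. Moskalev and V.K. Khersonskii (1988)} \emph{Quantum Theory of Angular Momentum}, World Scientific

\end{document}
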